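# A speciality theorem for projective curves in any characteristic

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $C\subset\mathbf P^r$, $r\ge4$, be an integral curve of degree $s_1$ over an algebraically closed field of any characteristic. Assume that $C$ lies on no variety of dimension $i$ and degree $<s_i$, for $2\le i\le r-1$. Put $s_r=1$ and $a_i=s_i/s_{i+1}$. We prove that if $a_i\ge4r^4a_{i+1}$ for all $i$, then the speciality index of $C$ is at most $a_1+\dots+a_{r-1}-r-1$, with equality exactly for complete intersections of type $(a_1,\dots,a_{r-1})$. With a larger constant in place of $4r^4$ we prove the corresponding theorem for the arithmetic genus. Di Gennaro and Franco obtained the first statement for complex curves in $\mathbf P^5$, under stronger numerical assumptions.

---

We work over an algebraically closed field. The speciality index $e(C)$ of an integral curve $C\subset\mathbf P^r$ is the largest integer $m$ for which $\omega_C(-m)$ has a nonzero section. Gruson and Peskine [GP] showed that a space curve of degree $d$ lying on no surface of degree $<s$ has $e(C)\le d/s+s-4$, and that only complete intersections reach this value. Di Gennaro and Franco [DF] proved the following analogue.

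**Theorem A** ([DF]). *Let $C\subset\mathbf P^5$ be an integral complex curve of degree $d$ which lies on no surface of degree $<s$, no threefold of degree $<t$ and no fourfold of degree $<u$. If $d\gg s\gg t\gg u\ge1$, then*
$$e(C)\le\frac ds+\frac st+\frac tu+u-6,$$
*and equality characterizes the complete intersections of type $(d/s,s/t,t/u,u)$.*

We extend this result to every characteristic and every $r\ge4$, and we weaken its numerical assumption. Let $s_1,\dots,s_{r-1}$ be positive real numbers. An integral curve $C\subset\mathbf P^r$ *verifies the flag condition* $(r;s_1,\dots,s_{r-1})$ if its degree is $d=s_1$ and, for $2\le i\le r-1$, every integral variety of dimension $i$ containing it has degree $\ge s_i$. Throughout we put
$$n=r-1,\qquad s_r=1,\qquad a_i=s_i/s_{i+1}\quad(1\le i\le n).$$

**Theorem B.** *Let $C\subset\mathbf P^r$, $r\ge4$, be an integral curve verifying the flag condition $(r;s_1,\dots,s_{r-1})$, in any characteristic. Assume that $a_i\ge4r^4a_{i+1}$ for $1\le i<n$. Then*
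$$e(C)\le\frac{s_1}{s_2}+\dots+\frac{s_{r-2}}{s_{r-1}}+s_{r-1}-(r+1).$$
*Equality holds if and only if the $a_i$ are integers and $C$ is a complete intersection of type $(a_1,\dots,a_n)$.*

In $\mathbf P^5$ the assumption reads
$$t\ge2500\,u^2,\qquad s\ge2500\,t^2/u,\qquad d\ge2500\,s^2/t .$$
It allows $d$ to be a constant multiple of $u^4$, while the explicit range of [DF] forces $d>u^{48}$. Remark (i) below makes the comparison precise, and says what we do not prove.

A nonzero map $\mathcal O_C(e(C))\to\omega_C$ is injective, so
$$d\cdot e(C)\le2p_a(C)-2.\tag1$$
Hence, apart from the size of the constant, the following Halphen bound is stronger than Theorem B.

**Theorem C.** *In the situation of Theorem B, assume that $a_i\ge2^{20r}a_{i+1}$ for $1\le i<n$. Then*
$$2p_a(C)-2\le d\,(a_1+\dots+a_n-r-1).$$
*Equality holds if and only if the $a_i$ are integers and $C$ is a complete intersection of type $(a_1,\dots,a_n)$.*

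For space curves, Halphen's bound is known in every characteristic [H]. The literature on complete flag conditions for $r\ge4$ deals with complex curves. The genus of curves in $\mathbf P^4$ is studied in [CCD] and [D2], and for general $r$ it is estimated up to error terms in [CCD2] and [D]. From these estimates, [DF, Proposition 1] deduces the inequality of Theorem B for $s_1\gg\dots\gg s_{r-1}$, with an extra term $3/4$ unless all the $a_i$ are integers. The extremal curves are classified there only for $r\le5$. The paper [DF2] treats curves in $\mathbf P^5$ lying on a Noether–Lefschetz general fourfold.

Our proof uses neither uniform position, nor lifting theorems for hyperplane sections, nor Kodaira vanishing, all of which can fail in positive characteristic. We first choose equations of low degree which cut out $C$ at its generic point (Lemma 1). The Frobenius neighbourhoods of $C$ are filtered by the monomials in these equations. The degrees of the graded pieces define a convex function $\Phi$ of $n$ variables, which bounds both the speciality and the genus. The flag condition gives lower bounds for the volumes of the sublevel sets of $\Phi$ (Lemma 2). What remains is an inequality for convex functions (Lemma 3).

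Several ingredients have precedents. Lemma 1 is a converse to Bézout's theorem, in the spirit of [CP] and [W]. Its proof uses Frobenius roots and the idea of Fedder's criterion ([BMS], [F]). The construction of $\Phi$ follows the theory of Okounkov bodies ([LM], [BC]). Bounding sections by their leading terms along a curve is familiar from algebraization criteria [B].

On a complete intersection surface the method needs no numerical assumption. It gives the following form of the Hodge index theorem for singular surfaces. The corresponding bound for the speciality is [DF, Lemma 2].

**Proposition.** *Let $S\subset\mathbf P^r$ be an integral complete intersection surface of type $(a_2,\dots,a_n)$ and degree $s$, in any characteristic. Let $C\subset S$ be an integral curve of degree $d$, not contained in the singular locus of $S$. Then*
$$2p_a(C)-2\le d\Big(\frac ds+a_2+\dots+a_n-r-1\Big),$$
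*with equality if and only if $C$ is a hypersurface section of $S$.*

We prove Theorems B and C together, then the Proposition, and finally the three lemmas.

&nbsp;

**Proof of Theorems B and C.** We may assume that the characteristic is $p>0$. Indeed, in characteristic zero, spread $C$ out over a finitely generated subring of the ground field. After localizing this ring, all geometric fibres are integral curves with the same graded Betti numbers, genus and speciality as $C$. A variety of degree $<s_i$ is the zero set of forms of degree $<s_i$. So, by Chevalley's theorem, lying on such a variety of dimension $i$ is a constructible condition on the fibre. After a further localization all geometric fibres verify the flag condition, and we pass to a closed one.

Let $R$ be the polynomial ring in $x_0,\dots,x_r$, and let $P\subset R$ be the ideal of $C$. The ring $\mathcal O=R_P$ is regular of dimension $n$. Denote its maximal ideal by $\mathfrak m$. Given forms $f_1,\dots,f_n$ generating $\mathfrak m$, put
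$$b_i=\deg f_i,\qquad B_i=b_i+\dots+b_n,\qquad P_i=R\cap(f_i,\dots,f_n)\mathcal O,$$
with $B_r=0$ and $P_r=0$. The prime ideals $P_i$ define a flag
$$C=W_1\subset W_2\subset\dots\subset W_r=\mathbf P^r,\qquad\dim W_i=i.$$
We write $d_i=\deg W_i$.

**Lemma 1.** *The forms $f_i$ can be chosen so that*
$$B_l\le r\,(d_i/d_{l+1})^{1/(l+1-i)}+r^2B_{l+1}\qquad\text{for all }1\le i\le l\le n.$$

A function on $\mathbf R^n_+=[0,\infty)^n$ is *sublinear* if it is subadditive and positively homogeneous. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis, and identify $\mathbf R^k_+$ with the face spanned by $\mathbf e_1,\dots,\mathbf e_k$. For a sublinear function $\Phi$ put
$$V_k(\Phi)=k!\,\operatorname{vol}\{y\in\mathbf R^k_+:\Phi(y)\le1\}\in(0,\infty].$$
Put also
$$\kappa=\frac{2p_a(C)-2}{d}+r+1 .$$

**Lemma 2.** *For any forms $f_1,\dots,f_n$ generating $\mathfrak m$, there is a sublinear function $\Phi:\mathbf R^n_+\to\mathbf R_+$ such that:*

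(i) *$\Phi(\mathbf e_i)\le b_i$ for $1\le i\le n$;*

(ii) *$V_k(\Phi)\ge d_{k+1}/d$ for $1\le k\le n$;*

(iii) *$e(C)+r+1\le\Phi(1,\dots,1)$ and $\kappa\le2\int_{[0,1]^n}\Phi$;*

(iv) *if $a_1,\dots,a_n$ are positive numbers with product $d$ and sum $\kappa$, and $\Phi(y)=\sum a_iy_i$ on the interior of $\mathbf R^n_+$, then the $a_i$ are integers and $R/P$ has Hilbert series $\prod_i(1-z^{a_i})/(1-z)^{r+1}$.*

**Lemma 3.** *Let $r\ge4$ and $1\le j\le n$. Let $a_1,\dots,a_j$ be positive numbers, and let $\Phi:\mathbf R^j_+\to\mathbf R_+$ be a sublinear function with*
$$\Phi(\mathbf e_k)\le8r\,a_k,\qquad V_k(\Phi)\ge\frac1{a_1\cdots a_k}\qquad(1\le k\le j).$$

(a) *If $a_i\ge4r^4a_{i+1}$ for all $i<j$, then $\Phi(1,\dots,1)\le\sum a_i$.*

(b) *If $a_i\ge2^{20r}a_{i+1}$ for all $i<j$, then $2\int_{[0,1]^j}\Phi\le\sum a_i$.*

*In both cases, equality implies that $\Phi(y)=\sum a_iy_i$ on the interior of $\mathbf R^j_+$.*

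Choose the $f_i$ by Lemma 1, and $\Phi$ by Lemma 2. The flag condition gives $d_i\ge s_i$, so $V_k(\Phi)\ge1/(a_1\cdots a_k)$ for all $k$. Let $j$ be the least index $<n$ with $d_{j+1}>2s_{j+1}$. If there is none, put $j=n$.

For $i\le j$ we have $d_i\le2s_i$. Since consecutive $a_i$ decrease by a factor of at least $(2r^2)^2$, for $i\le l\le n$ we get
$$(d_i/d_{l+1})^{1/(l+1-i)}\le2\,(a_i\cdots a_l)^{1/(l+1-i)}\le2a_i\,(2r^2)^{-(l-i)}.$$
Iterating the inequality of Lemma 1 and summing a geometric series, we find
$$B_i\le4r\,a_i,\qquad B_{i+1}\le\frac{2a_i}r\le\frac{a_i}2\qquad(i\le j).\tag2$$

Let $I$ denote $\Phi(1,\dots,1)$ in the case of Theorem B, and $2\int_{[0,1]^n}\Phi$ in the case of Theorem C. By Lemma 2(iii), the asserted bounds follow from $I\le\sum a_i$.

Suppose that $j<n$. By (2) and the choice of $j$, Lemma 3 applies to the restriction of $\Phi$ to $\mathbf R^j_+$, with the numbers $a_1,\dots,a_{j-1},a_j/2$. Moreover
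$$\Phi(y)\le\Phi(y_1,\dots,y_j,0,\dots,0)+\sum_{i>j}b_iy_i .$$
Therefore
$$I\le a_1+\dots+a_{j-1}+\frac{a_j}2+B_{j+1}\le a_1+\dots+a_j<\sum_{i=1}^na_i .$$
If $j=n$, then Lemma 3 applies directly and gives $I\le\sum a_i$. This proves both inequalities.

Assume now that one of the two bounds is attained. Then $j=n$, and $\Phi(y)=\sum a_iy_i$ on the interior of $\mathbf R^n_+$. We also have $\kappa=\sum a_i$. For Theorem C this is the assumption. For Theorem B it follows from (1) and Lemma 2(iii), which give $\sum a_i=e(C)+r+1\le\kappa\le\sum a_i$. So Lemma 2(iv) applies.

We construct, by descending induction, prime ideals $Q_i\subset P$ generated by regular sequences of degrees $a_i,\dots,a_n$. Start from $Q_r=0$, and suppose that $Q_{i+1}$ is given. The Hilbert series of $R/P$ is that of $R/Q_{i+1}$ multiplied by $\prod_{l\le i}(1-z^{a_l})$, and $a_i<a_l$ for $l<i$. Hence $P\setminus Q_{i+1}$ contains a form $g$ of degree $a_i$.

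The ideal $Q_i=Q_{i+1}+(g)$ defines a complete intersection of dimension $i$ and degree $s_i$. An irreducible component containing $C$, with its reduced structure, already has degree $\ge s_i$. Since $Q_i$ is unmixed, it is prime. In the end $Q_1=P$, so $C$ is a complete intersection of the stated type.

Conversely, such a complete intersection has $\omega_C=\mathcal O_C(\sum a_i-r-1)$, and it attains both bounds. ∎

&nbsp;

**Proof of the Proposition.** As before, we may assume that the characteristic is positive. Let $f_2,\dots,f_n$ be the equations of $S$. Since $S$ is smooth at the generic point of $C$, we can add a form $f_1$ so that $f_1,\dots,f_n$ generate $\mathfrak m$. Put $a_1=d/s$.

Lemma 2(ii) with $k=1$ gives $\Phi(\mathbf e_1)\le a_1$, and Lemma 2(i) gives $\Phi(\mathbf e_i)\le a_i$ for $i\ge2$. Thus $\Phi(y)\le\sum a_iy_i$, and $\kappa\le\sum a_i$ by Lemma 2(iii).

If equality holds, then $\Phi(y)=\sum a_iy_i$ on the interior of $\mathbf R^n_+$. By Lemma 2(iv), $a_1$ is an integer, and some form of degree $a_1$ vanishes on $C$ but not on $S$. It cuts on $S$ an unmixed curve of degree $d$, which must be $C$. The converse follows from adjunction. ∎

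&nbsp;

Before proving the lemmas we fix some notation for the Frobenius map. The letter $q$ denotes a power of $p$, and $\mathfrak a^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $\mathfrak a$. The monomials $x^\gamma$ with all exponents $<q$ form a basis of $R$ over $R^q$, and of $\mathcal O$ over $\mathcal O^q$. Hence, for an ideal $\mathfrak a$ of either ring,
$$\sum_\gamma h_\gamma^q\,x^\gamma\in\mathfrak a^{[q]}\iff h_\gamma\in\mathfrak a\ \text{ for all }\gamma.\tag3$$
The completion of $\mathcal O$ is a power series ring in $f_1,\dots,f_n$ over a field. Membership in an ideal generated by monomials in the $f_i$ can be checked there, term by term.

&nbsp;

**Proof of Lemma 1.** Choose $f_n,f_{n-1},\dots,f_1$ in this order, taking for $f_l$ a form in $P$ of least degree such that $f_l,\dots,f_n$ are linearly independent in $\mathfrak m/\mathfrak m^2$. Fix $l$, and put $B=B_{l+1}$. We first show:
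$$\text{if a form }g\in P\setminus P_{l+1}\text{ has degree }m,\text{ then }b_l\le m+n^2B.\tag4$$

The ring $A=\mathcal O/(f_{l+1},\dots,f_n)$ is regular of dimension $l$. Let $\mathfrak n$ be its maximal ideal, and let $\mu\ge1$ be the order of $g$ in $A$. Take $q>\mu$, and let $N$ be least with $g^N\in\mathfrak n^{[q]}$. Then $2\le N\le q$. Write
$$(f_{l+1}\cdots f_n)^{q-1}g^N=\sum_\gamma h_\gamma^q\,x^\gamma .$$
The $h_\gamma$ are forms of degree $\le m+B$.

Let $\mathfrak b\subset A$ be generated by monomials in $f_1,\dots,f_l$, and let $\mathfrak a$ be its preimage in $\mathcal O$. The left hand side lies in $\mathfrak a^{[q]}$ exactly when $g^N\in\mathfrak b^{[q]}$. By (3), this happens exactly when all the $h_\gamma$ map into $\mathfrak b$. We use this three times.

- Since $g^N\in\mathfrak n^{[q]}$, all the $h_\gamma$ belong to $P$.
- Since $g^{N-1}\notin\mathfrak n^{[q]}$, the order of $g^N$ is at most $l(q-1)+\mu<(l+1)q$. So some $h_\gamma$ is not in $\mathfrak n^{l+1}$.
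- Since $g^{p(N-1)}\notin\mathfrak n^{[pq]}$ and $p(N-1)\ge N$, we have $g^N\notin\mathfrak n^{[pq]}$. So some $h_\gamma$ is not in $\mathfrak n^{[p]}$.

The ideal $\mathfrak n^{[p]}+\mathfrak n^{l^2+1}$ is contained in $\mathfrak n^{l+1}$ if $p>l$, and in $\mathfrak n^{[p]}$ if $p\le l$. In both cases we obtain a form $h\in P$ of degree $\le m+B$ whose image is not in this ideal.

The Jacobian matrix of $f_1,\dots,f_n$ has rank $n$ modulo $P$. So $A$ has derivations $\partial_1,\dots,\partial_l$ over the ground field, with $\partial_if_k=\delta_{ik}$ for $i,k\le l$. These preserve $\mathfrak n^{[p]}$. Take a monomial $f^\alpha$ of least total degree in the expansion of $h$ modulo $\mathfrak n^{[p]}$. Then $|\alpha|\le l^2$ and all $\alpha_i<p$, so $\partial^\alpha h$ is a unit of $A$.

Now consider the derivations $\theta_J$ of $R$ which send $F$ to the maximal minor, with column set $J$, of the Jacobian matrix of $F,f_{l+1},\dots,f_n$. They kill $f_{l+1},\dots,f_n$, send forms to forms, and raise degrees by at most $B$. They generate the module of derivations of $A$ over the ground field. Indeed, if the columns $J_0$ give a maximal minor of the Jacobian matrix of $f_{l+1},\dots,f_n$ which is not in $P$, then the $\theta_{J_0\cup\{k\}}$ are, up to units, dual to the basis $dx_k$, $k\notin J_0$, of $\Omega_A$.

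It follows that some product of at most $l^2$ of the $\theta_J$ sends $h$ outside $P$. Take a shortest such product, and let $h'$ be the form obtained before the last derivation is applied. Then $h'\in P$, and $h'\notin\mathfrak n^2$ because one of its derivatives is a unit. By the choice of $f_l$,
$$b_l\le\deg h'\le m+B+(l^2-1)B.$$
This proves (4).

Next we bound the Hilbert functions $h_{W_i}$ of the flag:
$$h_{W_i}(m)\le d_i\binom{m+i}i\quad(m\ge0),\qquad h_{W_i}(m)\ge d_i\binom{m-B_i+i}i\quad(m\ge B_i).\tag5$$
Let $V$ be a reduced projective scheme of pure positive dimension. Its general hyperplane section $V'$ is reduced, $h^0(\mathcal O_V(-1))=0$, and
$$h^0(\mathcal O_V(m))-h^0(\mathcal O_V(m-1))\le h^0(\mathcal O_{V'}(m)),\qquad h_V(m)-h_V(m-1)\ge h_{V'}(m).$$
Iterating the first inequality gives the upper bound in (5).

For the lower bound it suffices, by the second inequality, to show that a general zero-dimensional linear section $Z$ of $W_i$ imposes independent conditions on forms of degree $B_i$. Take affine coordinates $y_1,\dots,y_{r-i}$ on the linear space cutting out $Z$. For $z\in Z$ write
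$$f_k=\sum_\nu g_{k\nu}\,(y_\nu-y_\nu(z))\qquad(i\le k\le n),\qquad\deg g_{k\nu}<b_k .$$
The polynomial $\det(g_{k\nu})$ has degree $\le B_i$. It is nonzero at $z$ by transversality, and it vanishes at the other points of $Z$. This proves (5).

Finally, let $i\le l$ and put $m=b_l-n^2B-1$. If $m<B$, then $B_l\le(n^2+2)B\le r^2B$ and we are done. Assume that $m\ge B$. By (4), the ideals $P_{l+1}\subset P_i\subset P$ coincide in degree $m$. Put $\tau=1-B/(m+1)\in(0,1]$. Then $m-B+\nu\ge\tau(m+\nu)$ for $\nu\ge1$, and (5) gives
$$\frac{d_i}{d_{l+1}}\ge\binom{m-B+l+1}{l+1}\Big/\binom{m+i}i\ge\tau^{l+1}\Big(\frac{m+1}r\Big)^{l+1-i}.$$
Hence
$$r\,(d_i/d_{l+1})^{1/(l+1-i)}\ge\tau^r(m+1)\ge m+1-rB=B_l-(n^2+r+1)B.$$
Since $n^2+r+1\le r^2$, the lemma follows. ∎

&nbsp;

**Proof of Lemma 2.** Let $\pi:\widetilde C\to C$ be the normalization, and let $\mathfrak c$ be the conductor, viewed as a divisor on $\widetilde C$. Let $M$ be a finitely generated graded torsion free $R/P$-module of rank one. Its sheaf $\mathcal M$ determines the line bundle $\mathcal L=\pi^*\mathcal M/\text{torsion}$, and we put
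$$\lambda(M)=-\frac{\deg\mathcal L}d .$$
We have $M_m\subset H^0(\mathcal L(m))$ and $\pi_*\mathcal L(-\mathfrak c)\subset\mathcal M\subset\pi_*\mathcal L$. Therefore
$$M_m=0\ \text{ if }m<\lambda(M),\qquad\dim M_m\le d\,(m-\lambda(M))+1\ \text{ otherwise},\tag6$$
$$\chi(\mathcal M)=-d\,\lambda(M)+O(1),\qquad H^1(\mathcal M(m))\ne0\ \Rightarrow\ m\le\lambda(M)+O(1).\tag7$$
The terms $O(1)$ are bounded in terms of $C$ alone.

*Construction of $\Phi$.* Order $\mathbf N^n$ lexicographically, comparing the last coordinates first. Let $J_\alpha$ and $J_\alpha^+$ be the ideals of $\mathcal O$ generated by the monomials $f^\beta$ with $\beta\ge\alpha$ and $\beta>\alpha$ respectively. The quotient $J_\alpha/J_\alpha^+$ has length one, so
$$M_\alpha=(R\cap J_\alpha)/(R\cap J_\alpha^+)$$
is a graded torsion free $R/P$-module of rank one. Put $\varphi(\alpha)=\lambda(M_\alpha)$.

Clearly $\varphi(0)=0$. The form $f_i$ gives a nonzero element of $M_{\mathbf e_i}$, so $\varphi(\mathbf e_i)\le b_i$ by (6). The multiplication maps $M_\alpha\otimes M_\beta\to M_{\alpha+\beta}$ are nonzero at $P$. So $\varphi$ is subadditive, and the same holds for $\varphi^+=\max(\varphi,0)$. Define
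$$\Phi(y)=\inf\Big\{\sum_\nu t_\nu\,\varphi^+(\alpha_\nu)\ :\ y=\sum_\nu t_\nu\alpha_\nu,\ t_\nu\ge0,\ \alpha_\nu\in\mathbf N^n\Big\},$$
where the sums are finite. This function is sublinear, it satisfies (i), and $\Phi\le\varphi^+$ on $\mathbf N^n$.

If $y=\sum t_\nu\alpha_\nu$, then $\lfloor Ny\rfloor-\sum\lfloor Nt_\nu\rfloor\alpha_\nu$ lies in $\mathbf N^n$ and stays bounded as $N\to\infty$. By subadditivity,
$$\limsup_{N\to\infty}\frac{\varphi^+(\lfloor Ny\rfloor)}N\le\Phi(y).\tag8$$

*Proof of* (ii). We may assume that the convex set $\Omega=\{y\in\mathbf R^k_+:\Phi(y)\le1\}$ has finite volume. Having nonempty interior, it is then bounded. So $\Phi>0$ on $\mathbf R^k_+\setminus\{0\}$, and $\varphi\ge\Phi$ on $\mathbf N^k$.

A form lies outside $P_{k+1}$ exactly when the least exponent in its expansion belongs to $\mathbf N^k$. Using (6) we get
$$h_{W_{k+1}}(m)=\sum_{\alpha\in\mathbf N^k}\dim(M_\alpha)_m\le\sum_{\alpha\in\mathbf N^k\cap m\Omega}\big(d\,(m-\Phi(\alpha))+1\big)=\frac{d\operatorname{vol}\Omega}{k+1}\,m^{k+1}+o(m^{k+1}).$$
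The left hand side is asymptotic to $d_{k+1}m^{k+1}/(k+1)!$. This proves (ii).

*Proof of* (iii). By (3) we have $P^{[q]}=R\cap\mathfrak m^{[q]}$. Also by (3), if $N(z)/(1-z)^{r+1}$ is the Hilbert series of $R/P$, then that of $R/P^{[q]}$ is
$$N(z^q)/(1-z)^{r+1}.\tag9$$
Write $N(z)=(1-z)^nH(z)$, so that $H(1)=d$ and $H(1)-H'(1)=1-p_a(C)$. For the curve $C_q$ defined by $P^{[q]}$, the polynomial $H(z)$ is replaced by $H(z^q)(1+z+\dots+z^{q-1})^n$. It follows that
$$\chi(\mathcal O_{C_q})=-\Big(H'(1)+\frac{nd}2\Big)q^r+O(q^n)=-\frac{d\kappa}2\,q^r+O(q^n).\tag{10}$$

Let $\Pi_q=\{0,\dots,q-1\}^n$. The ideals $R\cap(J_\alpha+\mathfrak m^{[q]})$, $\alpha\in\Pi_q$, filter $R/P^{[q]}$, with successive quotients
$$M_{\alpha,q}=\big(R\cap(J_\alpha+\mathfrak m^{[q]})\big)\big/\big(R\cap(J^+_\alpha+\mathfrak m^{[q]})\big).$$
These are again torsion free $R/P$-modules of rank one, and $M_\alpha\subset M_{\alpha,q}$. So $\varphi_q(\alpha):=\lambda(M_{\alpha,q})\le\varphi(\alpha)$. From (7), (10), (8) and Fatou's lemma for bounded functions we obtain
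$$\frac\kappa2=\lim_{q\to\infty}q^{-r}\sum_{\alpha\in\Pi_q}\varphi_q(\alpha)\le\limsup_{q\to\infty}q^{-r}\sum_{\alpha\in\Pi_q}\varphi(\alpha)\le\int_{[0,1]^n}\Phi.\tag{11}$$
This is the second inequality in (iii).

For the first, put $c=e(C)+r+1$. By graded local duality, $H^1(\mathcal M(m))$ is dual to $\operatorname{Ext}^n_R(M,R)_{-m-r-1}$. So $\operatorname{Ext}^n_R(R/P,R)$ has a nonzero element of degree $-c$. This module is torsion free of rank one over $R/P$, hence the element generates it at $P$. Since the Frobenius map of $R$ is flat, $\operatorname{Ext}^n_R(R/P^{[q]},R)$ is generated at $P$ by an element of degree $-qc$.

Let $\alpha=(q-1,\dots,q-1)$. Then $M_{\alpha,q}$ is a submodule of $R/P^{[q]}$. The functor $\operatorname{Ext}^n_{\mathcal O}(-,\mathcal O)$ is an exact duality on modules of finite length, so our generator has nonzero image in $\operatorname{Ext}^n_R(M_{\alpha,q},R)$. By local duality and (7),
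$$qc\le\varphi_q(\alpha)+O(1)\le\varphi(\alpha)+O(1).$$
Now (8) gives $c\le\Phi(1,\dots,1)$.

*Proof of* (iv). Write $a\cdot y=\sum a_iy_i$. For any $y$ and any interior point $y'$ we have $\Phi(y)\ge\Phi(y+y')-\Phi(y')=a\cdot y$. Hence $\varphi(\alpha)\ge a\cdot\alpha$ on $\mathbf N^n$. Moreover, equality holds throughout (11), so
$$\sum_{\alpha\in\Pi_q}\big(\varphi(\alpha)-\varphi_q(\alpha)\big)=o(q^r).\tag{12}$$

Fix a real number $x>0$. Put $m=\lfloor xq\rfloor$ and $\tau_\alpha=d\,(m-a\cdot\alpha)^+$. By (6), $\dim(M_\alpha)_m\le\tau_\alpha+1$, and this dimension vanishes when $a\cdot\alpha>m$. Since $\prod a_i=d$, both sums
$$\sum_{\alpha\in\mathbf N^n}\dim(M_\alpha)_m=\dim R_m\qquad\text{and}\qquad\sum_{\alpha\in\mathbf N^n}\tau_\alpha$$
are equal to $m^r/r!+O(q^n)$. So the nonnegative numbers $\tau_\alpha+1-\dim(M_\alpha)_m$, for $a\cdot\alpha\le m$, have sum $O(q^n)$. Consequently
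$$\dim(R/P^{[q]})_m\ge\sum_{\alpha\in\Pi_q}\dim(M_\alpha)_m\ge\sum_{\alpha\in\Pi_q}\tau_\alpha-O(q^n).$$
In the other direction, (6) gives
$$\dim(M_{\alpha,q})_m\le\tau_\alpha+1+d\,\big(\varphi(\alpha)-\varphi_q(\alpha)\big).$$
Together with (12), these estimates show that
$$\lim_{q\to\infty}q^{-r}\dim(R/P^{[q]})_m=d\int_{[0,1]^n}(x-a\cdot y)^+dy=\frac1{r!}\sum_{\sigma\in\{0,1\}^n}(-1)^{|\sigma|}\big((x-a\cdot\sigma)^+\big)^r.$$

If $N(z)=\sum c_\nu z^\nu$, then by (9) the same limit equals $\frac1{r!}\sum c_\nu\big((x-\nu)^+\big)^r$. The functions $x\mapsto\big((x-b)^+\big)^r$, $b\ge0$, are linearly independent. Therefore $N(z)=\prod(1-z^{a_i})$, as sums of real powers of $z$.

Divide this identity by the factors with $a_i$ integral. The left hand side becomes a power series with integral exponents. If some $a_i$ were not an integer, the least such $a_i$ would occur as an exponent on the right hand side. So all the $a_i$ are integers. ∎

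&nbsp;

**Proof of Lemma 3.** (a) Choose a linear function $\sum\beta_iy_i\le\Phi(y)$ which agrees with $\Phi$ at the interior point $(1,\dots,1)$. Then $\beta_i\le8ra_i$. Let $l\ge0$ be the largest index such that $\beta_i\ge a_i/2$ for all $i\le l$.

The assumption on the $a_i$ gives $\beta_1\ge\dots\ge\beta_l>0$. For $k\le l$ we have $V_k(\Phi)\le1/(\beta_1\cdots\beta_k)$, so $\sum_{i\le k}\log(\beta_i/a_i)\le0$. By partial summation,
$$\sum_{i\le l}(\beta_i-a_i)\le\sum_{i\le l}\beta_i\log(\beta_i/a_i)\le0,$$
and the first inequality is strict unless $\beta_i=a_i$ for all $i\le l$. If $l<j$, then
$$\sum_{i>l}\beta_i<\frac{a_{l+1}}2+8r\sum_{i>l+1}a_i<a_{l+1}.$$
Thus $\sum\beta_i\le\sum a_i$, and equality forces $\beta_i=a_i$ for all $i$. In that case the convex set $\{\Phi\le1\}$ lies in the simplex $\{\sum a_iy_i\le1\}$ and has the same volume. So the two sets have the same interior, as required.

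(b) Put $|y|=\sum y_i$ and
$$\psi(y)=\Phi(y_1/a_1,\dots,y_j/a_j)-|y|,\qquad\varepsilon_k=\int_{[0,1]^k}\psi^+\quad(1\le k\le j),\qquad\varepsilon_0=0.$$
The function $\psi$ is sublinear, and $\psi(y)\le8r|y|$. We use the constants
$$\Gamma=2n\,6^n(8r+1),\qquad T=2^{5r},\qquad L=2^{n+4}nT^2 .$$
For $r\ge4$ they satisfy
$$T\ge12\Gamma+2,\qquad2^{20r}\ge2^{n+5}LT.\tag{13}$$

*Step 1. For each $k\le j$ there is a point $v\in[0,T]^{k-1}\times\{1\}$ with $\psi(v)\le-\varepsilon_k/T$.*

Let $\Delta=\{y\in\mathbf R^k_+:|y|=1\}$, with its uniform probability measure. Put $\mu=\min\{1/2,\ \sup_\Delta(-\psi)^+\}$. We claim that
$$\int_\Delta\psi^+\le2^{k+1}(8r+1)\,\mu .$$
This is clear if $\mu=1/2$. Otherwise $-\mu\le\psi\le8r$ on $\Delta$, and the bound on $V_k(\Phi)$ reads $\int_\Delta(1+\psi)^{-k}\ge1$. The claim then follows by integrating the inequality
$$(1+\psi)^{-k}\le1+2^{k+1}\mu-\frac{\psi^+}{8r+1}.$$

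The cube $[0,1]^k$ lies in the simplex $\{|y|\le k\}$, whose volume is $k^k/k!\le3^n$. By homogeneity, $\varepsilon_k\le n\,3^n\int_\Delta\psi^+\le\Gamma\mu$.

Choose $w\in\mathbf R^k_+$ with $|w|\le1$ and $\psi(w)\le-\mu/2$. By averaging, choose $w'\in[0,1]^{k-1}\times[1/2,1]$ with $\psi(w')\le2\varepsilon_k$. Then
$$\psi(6\Gamma w+w')\le-3\Gamma\mu+2\varepsilon_k\le-\varepsilon_k .$$
All coordinates of $6\Gamma w+w'$ are $\le T/2$, and the last one is $\ge1/2$. Dividing this vector by its last coordinate, we get $v$.

*Step 2. Let $U_1,\dots,U_j$ be independent random variables, uniform on $[0,1]$. For $k\le j$ and $1/2\le c\le1$, the vector $Y=(LU_1,\dots,LU_{k-1},cU_k)$ satisfies*
$$\mathbf E\,\psi(Y)\le-\frac{\varepsilon_k}{16T}+2^nL\,\varepsilon_{k-1}.\tag{14}$$

For $i<k$, write $LU_i=N_i+F_i$ with $N_i$ an integer and $0\le F_i<1$. The variables $N_i$, $F_i$ and $U_k$ are independent. Let $G$ be the event that $N_i\ge T$ for all $i<k$. Its complement has probability at most $nT/L\le1/2$.

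On $G$ write $Y=cU_kv+Y'$, where $Y'\in[0,L]^{k-1}$. For fixed $U_k$, the vector $Y'$ is a translate of $(LU_1,\dots,LU_{k-1})$. So its distribution on $G$ has density at most $L^{1-k}$. By sublinearity and Step 1, the contribution of $G$ to $\mathbf E\,\psi(Y)$ is at most
$$-\frac{\varepsilon_k}{8T}+L\,\varepsilon_{k-1}.$$

Outside $G$ write
$$Y=\Big(\frac{F_1}2,\dots,\frac{F_{k-1}}2,\,cU_k\Big)+\Big(N_1+\frac{F_1}2,\dots,N_{k-1}+\frac{F_{k-1}}2,\,0\Big).$$
The first vector is independent of $G$, and has density at most $2^k$ on $[0,1]^k$. The second has density at most $2^{k-1}L^{1-k}$ on $[0,L]^{k-1}$. So the complement of $G$ contributes at most
$$\frac{nT}L\,2^n\varepsilon_k+2^{k-1}L\,\varepsilon_{k-1}=\frac{\varepsilon_k}{16T}+2^{k-1}L\,\varepsilon_{k-1}.$$
Adding the two contributions gives (14).

*Step 3.* Put $c_k=1-(L/a_k)\sum_{i>k}a_i$. By (13) and the assumption on the $a_i$, we have $1/2\le c_k\le1$. Moreover
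$$(a_1U_1,\dots,a_jU_j)=\sum_{k=1}^ja_k\,(LU_1,\dots,LU_{k-1},c_kU_k,0,\dots,0).$$
From sublinearity, (14) and (13) we conclude that
$$\int_{[0,1]^j}\Phi-\frac12\sum a_i=\mathbf E\,\psi(a_1U_1,\dots,a_jU_j)\le\sum_{k=1}^ja_k\Big(-\frac{\varepsilon_k}{16T}+2^nL\,\varepsilon_{k-1}\Big)\le-\frac1{32T}\sum_{k=1}^ja_k\varepsilon_k\le0 .$$

If equality holds, then $\varepsilon_j=0$. So $\psi\le0$ on the interior of $\mathbf R^j_+$, where it is continuous. Since its mean on the box $\prod[0,a_i]$ is zero, $\psi$ vanishes on the interior of $\mathbf R^j_+$. ∎

&nbsp;

**Remark.** (i) For $u\ge2$, the explicit assumption of [DF] is
$$d>\tfrac23s^4,\qquad s>\tfrac23t^4,\qquad t>408(u+1)^3 .$$
Since $408(u+1)^3/u^2\ge2754>2500$, this range is contained in that of Theorem B. For $u=1$, a separate range is deduced in [DF] from [CCD], and ours does not contain it.

It is expected in [DF] that no numerical assumption is needed. This amounts to Theorem B with the constant $4r^4$ replaced by $1$. Indeed, replace the sequence $\log s_1,\dots,\log s_r$ by its greatest convex minorant. This preserves the flag condition and makes the $a_i$ nonincreasing. By the inequality between arithmetic and geometric means, it lowers $\sum a_i$ unless it changes nothing. So our range differs from the expected one only by a constant depending on $r$. We have not been able to lower this constant to $1$, and we do not know whether the resulting statement is true in positive characteristic.

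(ii) Both bounds are sharp whenever the $a_i$ are integers. Let $C$ be a smooth complete intersection of type $a_1\ge\dots\ge a_n$, and let $W\supset C$ be a variety of dimension $i$. The forms of degree $a_l$ vanishing on $C$ have a base locus of dimension at most $l$. So general such forms, of degrees $a_{i-1},\dots,a_1$, cut $W$ down to a curve containing $C$. By Bézout's theorem $d\le a_1\cdots a_{i-1}\deg W$. Hence $C$ verifies the flag condition.

(iii) The proofs of the two inequalities use the numbers $s_i$ only through $d=s_1$ and $d_i\ge s_i$, so they remain valid when $s_r\le1$. This gives bounds for an arbitrary flag condition, in any characteristic. Put $K=4r^4$ for the speciality and $K=2^{20r}$ for the genus. Then the inequalities of Theorems B and C hold with no numerical assumption, provided that each $a_i$ is replaced by
$$a_i^*=\max_{i\le l\le n}K^{\,l-i}a_l .$$
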